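\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximal Cherenkov radiation from a relativistic particle rotating
around a dielectric body of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electron circling a dielectric ball is known to emit, at certain
harmonics, dozens of times more quanta per revolution than in a homogeneous
medium. We maximize this number over the harmonic, the electron energy and
all bodies of revolution that can be cut from the ball. For permittivity
$\eps(1+i\delta)$, wavelength $\lambda$ and gap $d$, the maximum is
asymptotically $(e^2/\hbar c)(\eps-1)\lambda^2/(8\pi^2\delta d^2)$, when
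first $\delta\to0$ and then $d/\lambda\to\infty$. It is attained by a
laminated ring designed with a conformal map. A solid ring already gives the
optimal order $1/\delta$ at every gap and at every speed above the Cherenkov
threshold. At the same gap, all homogeneous, hollow and multilayer balls give
only $o(1/\delta)$.
\end{abstract}

\section{Introduction}

The wide use of synchrotron radiation has prompted a search for ways of
strengthening selected lines of its spectrum. One way is to place matter near
the orbit, so that Cherenkov radiation is emitted as well. For a homogeneous
medium this problem was solved long ago \cite{Tsytovich,Zrelov}.

Boundaries can have a much stronger effect. Narrow peaks in the radiation of
a charge circling a transparent ball were found in \cite{G98}. Grigoryan,
Khachatryan, Arzumanyan and Grigoryan \cite{G06} (see also \cite{Mher})
showed numerically that the peaks survive weak absorption. In their example a
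$2$~MeV electron passes $0.7$~mm from a fused quartz ball and emits $0.95$
quanta of wavelength $3$~cm per revolution, $35$ times the number in an
infinite medium. They attributed this to the constructive superposition of
Cherenkov waves trapped in the ball. The angular distribution was studied in
\cite{G20}. In \cite{G22} the peaks were identified with quasi-eigenmodes of
the ball, and chains of charges were treated. The related problem for a
cylinder is reviewed in \cite{S26}.

In these works the shape is prescribed. For rectilinear motion, Yang et al.\
\cite{Yang} obtained a bound valid for all shapes. It is inversely
proportional to the material loss, and at high energy it depends on the gap
only logarithmically. They also showed numerically that resonances with equal
radiative and absorptive widths can approach a bound of this kind. To our
knowledge, the largest yield on a circular orbit and the body that produces
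it have not been determined.

Here we determine both for bodies of revolution, in the limit of weak
absorption and large gap. The upper bound uses the conservation of both real
and reactive power, as in \cite{Gustafsson,Molesky}, together with a lower
bound on the reactive power of a multipole, in the spirit of Chu \cite{Chu}.
The optimal body is built from a conformal map. Such maps were used for
Cherenkov wakefields by Baturin and Kanareykin \cite{Baturin}.

Section~\ref{s2} states the problem and the results. An inequality for the
number of quanta is derived in Section~\ref{s3}, evaluated in
Section~\ref{s4} and sharpened for balls in Section~\ref{s5}. Rings are
treated in Sections~\ref{s6} and~\ref{s7}. Section~\ref{s8} gives a
comparison with rectilinear motion, and the last section collects the
conclusions.

\section{The statement of the problem}\label{s2}

An electron moves in vacuum on a circle of radius $r_e$ with speed $\beta c$,
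kept constant by an external force. A nonmagnetic body has the permittivity
\[
\eps_b=\eps(1+i\delta),\qquad \eps>1,\quad \delta>0,
\]
at the wavelength $\lambda$ of the $k$th harmonic. The body is invariant
under rotations about the axis of the orbit and lies in the concentric sphere
of radius $r_b=r_e-d$. Otherwise it is arbitrary, and it may consist of many
pieces. As in \cite{G06}, $n_k$ is the number of quanta of the $k$th harmonic
that escape to infinity per revolution, and $n_0=2\pi e^2/\hbar c$.

We measure lengths in units of $\lambda/2\pi$ and write
\[
D=2\pi d/\lambda,\quad r_e=k\beta,\quad r_b=r_e-D,\quad
\gamma=(1-\beta^2)^{-1/2},\quad \kappa=1/(\beta\gamma).
\]
The number $\eps$ is fixed throughout. Let $N(\delta,D)$ be the supremum of
$n_k$ over all $k\ge1$, all $0<\beta<1$ and all admissible bodies. Let
$N_{\rm sph}(\delta,D)$ be the same supremum over spherically symmetric
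bodies, that is, over arbitrary systems of concentric shells.

We shall prove three statements.

\medskip\noindent
(A) For every $D>0$,
\begin{equation}\label{A1}
\limsup_{\delta\to0}\ \delta N(\delta,D)\le\frac{n_0(\eps-1)}{4\pi D^2}.
\end{equation}
The constant is the best possible:
\begin{equation}\label{A2}
\lim_{D\to\infty}\ D^2\liminf_{\delta\to0}\ \delta N(\delta,D)
=\frac{n_0(\eps-1)}{4\pi}.
\end{equation}

\noindent
(B) For every $D>0$, $\ \delta N_{\rm sph}(\delta,D)\to0$ as $\delta\to0$.

\medskip\noindent
(C) For every $D>0$ and every $\beta>\eps^{-1/2}$, solid rings of circular
cross-section give $\liminf_{\delta\to0}\delta n_k>0$ at suitable harmonics
$k=k(\delta)$. The coefficient is given by (\ref{ring}) and (\ref{fibre}).

\medskip
In a homogeneous transparent medium $n_k$ is bounded in $k$, and in vacuum
$n_k({\rm vac})\le2n_0\beta J_{2k}'(2k\beta)\le2n_0$ (see Eq.~(3) of
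\cite{G06}). Thus the largest amplification relative to the homogeneous
medium is of exact order $1/\delta$, and no ball reaches this order.

\section{The basic inequality}\label{s3}

Let $(\rho,\phi,z)$ be cylindrical coordinates. Up to a constant factor, the
$k$th harmonic of the electric field satisfies
\[
\curl\curl E-E=J+P.
\]
Here $J$ is the line current $e_\phi e^{ik\phi}$ on the orbit, and
$P=(\eps_b-1)E$ in the body and $P=0$ elsewhere. All fields have azimuthal
number $k$. If $g$ is the operator with kernel $e^{iR}/4\pi R$, then
\[
E=G(J+P),\qquad G=(1+\nabla\dv)g=\curl g\curl-1 .
\]
The physical current has amplitude $2e$ divided by the period of revolution.
The radiated power therefore gives
\begin{equation}\label{nk}
n_k=\frac{2n_0}{\pi k}\,\langle J+P,\ \Im G\,(J+P)\rangle ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the $L^2$ product, antilinear in the
first argument.

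Introduce the Riccati--Bessel functions and their ratio,
\[
\psi_l=rj_l(r),\quad \eta_l=-ry_l(r),\quad \xi_l=\psi_l-i\eta_l,\quad
t_l=\psi_l/\eta_l .
\]
The first positive zeros of $J_\nu$ and $Y_\nu$ exceed that of $J_\nu'$,
which exceeds $\sqrt{\nu(\nu+2)}$ \cite{Watson,NIST}. Hence
$\psi_l,\eta_l>0$ for $0<r\le l+1$. On this interval $t_l$ increases from
zero, because $\psi_l'\eta_l-\psi_l\eta_l'=1$.

The regular multipole fields are $R_{lH}=j_lX_{lk}$ and
$R_{lE}=\curl R_{lH}$, where $l\ge k$ and $X_{lk}$ is the normalized vector
spherical harmonic. We label both types by one index $j$. The standard
expansion of $G$ \cite{Jackson} gives
\[
\Im G=\sum_j|R_j\rangle\langle R_j|,\qquad
E_0\equiv GJ=\sum_ja_jR_j\quad(r<r_e).
\]
For each $l$ only one type is excited: $E$ if $l-k$ is even, and $H$ if it is
odd. Inserting the equatorial values of $Y_{lk}$ and
$\partial_\theta Y_{lk}$, we find $(2/\pi k)|a_j|^2=w_l|\Xi_l|^2$ for this
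type, where
\begin{equation}\label{w}
\begin{aligned}
\Xi_l&=\xi_l'(r_e),& w_l&=\frac{2k(2l+1)\Lambda_l}{\pi l(l+1)}
&&(l-k\ \text{even}),\\
\Xi_l&=\xi_l(r_e),& w_l&=\frac{8(2l+1)}{\pi k\,l(l+1)\Lambda_l}
&&(l-k\ \text{odd}),
\end{aligned}
\end{equation}
\[
\Lambda_l=\frac{\Gamma(\frac{l-k+1}2)\,\Gamma(\frac{l+k+1}2)}
{\Gamma(\frac{l-k+2}2)\,\Gamma(\frac{l+k+2}2)}.
\]
Let $c_j=\langle R_j,P\rangle$ be the multipole moments of the body. By
(\ref{nk}) and the triangle inequality,
\begin{equation}\label{tri}
\left(\sqrt{n_k}-\sqrt{n_k({\rm vac})}\right)^2\le
\frac{2n_0}{\pi k}\sum_j|c_j|^2 .
\end{equation}

We first show that these moments require a large reactive power:
\begin{equation}\label{X}
X\equiv\Re\langle\curl P,\ g\curl P\rangle\ \ge\ \sum_j|c_j|^2/T_j ,
\end{equation}
\[
T_{lE}=t_l(r_b),\qquad
T_{lH}=\frac{(l+1)t_{l-1}(r_b)+l\,t_{l+1}(r_b)}{2l+1}.
\]
Since $G$ is bounded in $L^2$ on bounded sets, it suffices to treat smooth
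$P$ supported in $r<r_b$. Expand $\curl P$ in vector spherical harmonics of
total momentum $l\ge k$ and orbital momentum $l'=l,\,l\pm1$. The operator $g$
is diagonal in these harmonics, and $r_b<k\le l'+1$. For a component with
radial factor $F(r)/r$ put $I(r)=\int_r^{r_b}\eta_{l'}F\,dr'$. Its
contribution to $X$ and its moment are, respectively,
\[
\iint\bar F(r)\,\psi_{l'}(r_<)\eta_{l'}(r_>)\,F(r')\,dr\,dr'
=\int_0^{r_b}|I|^2\,dt_{l'},\qquad
\int\psi_{l'}F\,dr=\int_0^{r_b}I\,dt_{l'} .
\]
By the Cauchy--Schwarz inequality, the contribution is at least the squared
modulus of the moment divided by $t_{l'}(r_b)$. Now
$c_{lE}=\langle R_{lH},\curl P\rangle$ is the moment with $l'=l$. The number
$c_{lH}=\langle R_{lE},\curl P\rangle$ combines the moments with $l'=l-1$ and
$l'=l+1$, with coefficients of squared moduli $(l+1)/(2l+1)$ and $l/(2l+1)$.
A second use of the Cauchy--Schwarz inequality gives (\ref{X}).

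Inside the body the field equation reads $AP=E_0+\curl g\curl P$, with
$A=\eps_b/(\eps_b-1)$. Multiplying by $\bar P$ and integrating, we get
\begin{equation}\label{power}
A\|P\|^2=\langle P,E_0\rangle+X+i\sum_j|c_j|^2 .
\end{equation}
As $\Im A<0$ and $\Im G\ge0$, the equation is coercive and has exactly one
solution. The number $(1+i\tau)A$ is real for
\[
\tau=\frac{\delta}{\eps(1+\delta^2)-1}.
\]
Multiply (\ref{power}) by $1+i\tau$, take the imaginary part and use
(\ref{X}):
\begin{equation}\label{constraint}
\sum_j(1+\tau/T_j)|c_j|^2\le\sqrt{1+\tau^2}\,\sum_j|a_j||c_j| .
\end{equation}
Let $0\le\vartheta<1$. Move $\sum(\vartheta+\tau/T_j)|c_j|^2$ to the right
and maximize each term there over $|c_j|$. With (\ref{tri}) this gives the
basic inequality
\begin{equation}\label{basic}
\left(\sqrt{n_k}-\sqrt{n_k({\rm vac})}\right)^2\le
\frac{n_0(1+\tau^2)}{4(1-\vartheta)}\sum_{l\ge k}
\frac{S_l}{\tau+\vartheta T_l},\qquad S_l=w_l|\Xi_l|^2T_l ,
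\end{equation}
where $T_l$ refers to the excited type. It holds for every admissible body
and all $k$, $\beta$, $D$, $\delta$, without approximation.

\section{The limit of weak absorption}\label{s4}

The best $k$ and $\beta$ depend on $\delta$, so we need an estimate of $S_l$
that is uniform in both. In this section and the next, $C$ and $c_1$ denote
positive constants independent of $k$, $l$, $\beta$ and $\delta$. Put
\[
p_l=\frac{\sqrt{(l+1/2)^2-k^2}}{k},\qquad \Delta_l=p_{l+1}-p_l,\qquad
Q_l=\sqrt{\frac{l(l+1)}{r_e^2}-1}.
\]
These definitions imply $p_{l+1}\le3p_l$, $\ \Delta_l\le C(1+1/p_l)/k$ and
$Q_l\ge c_1(p_l+\kappa)$. By Stirling's formula, $kp_l\Lambda_l$ lies between
two positive constants and tends to $2$ as $l-k\to\infty$. Hence
\begin{equation}\label{wasym}
w_l\simeq\frac{8\Delta_l}{\pi(1+p_l^2)}\quad(l-k\ \text{even}),\qquad
w_l\simeq\frac{8\Delta_l\,p_l^2}{\pi(1+p_l^2)}\quad(l-k\ \text{odd}).
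\end{equation}
The ratio of the left side to the right is always bounded, and it tends to
$1$ when $k\to\infty$ with $p_l\to p>0$.

The function $|\xi_l|^2$ is a polynomial in $r^{-2}$ with positive
coefficients \cite{NIST}. Thus $\eta_l=|\xi_l|(1+t_l^2)^{-1/2}$ decreases on
$(0,l+1]$. Also $t_l\le C$ there, since $t_l(l+1)\to1/\sqrt3$ by the Airy
approximation. For $r\le r_e$ we have $\psi_l''\ge Q_l^2\psi_l$, and so
$\psi_l'\ge Q_l\psi_l$. The Wronskian then gives
$t_l'/t_l=1/(\psi_l\eta_l)\ge Q_l$. Consequently
\[
t_l(r_b)\le t_l(r_e)e^{-Q_lD},\qquad
|\xi_l|^2t_l=(1+t_l^2)\psi_l\eta_l\le C/Q_l\quad\text{at }r=r_e .
\]
Next, $|\xi_l'|^2-[l(l+1)/r^2-1]|\xi_l|^2$ has the positive derivative
$2l(l+1)|\xi_l|^2/r^3$ and tends to $2$ at infinity. Therefore
$|\xi_l'|^2\le Q_l^2|\xi_l|^2+2$ at $r=r_e$. For even $l-k$ these estimates
give
\[
|\Xi_l|^2T_l\le C(1+Q_l)e^{-Q_lD}.
\]
For odd $l-k$ we use $\xi_l=(l/r)\xi_{l-1}-\xi_{l-1}'$ and
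$T_l\le t_{l-1}(r_b)$. The latter follows from
$\psi_{l-1}\eta_l-\psi_l\eta_{l-1}=1$. The result is
\[
|\Xi_l|^2T_l\le C(1+Q_{l-1})^2\,Q_{l-1}^{-1}\,e^{-Q_{l-1}D}.
\]
The factor $Q_{l-1}^{-1}\le C/p_l$ is absorbed by $p_l^2$ in (\ref{wasym}).
In both cases, for fixed $D$,
\begin{equation}\label{dom}
S_l\le C\Delta_l\,e^{-c_1D(p_l+\kappa)} .
\end{equation}

Now take any sequence of configurations with $\delta\to0$, and put
$\vartheta=\sqrt\delta$ in (\ref{basic}). Passing to a subsequence, we may
assume that $\beta$ converges and that $k$ is either constant or tends to
infinity.

Suppose $k$ is constant. Then $D<r_e<k$, so each term
$\tau S_l/(\tau+\vartheta T_l)\le(\tau/\vartheta)w_l|\Xi_l|^2$ tends to zero.
By (\ref{dom}) and dominated convergence, $\delta n_k\to0$. The same
conclusion follows directly from (\ref{dom}) if $\beta\to0$.

In the remaining case $k\to\infty$ and the limiting speed, again denoted by
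$\beta$, is positive. Let $p_l\to\beta q>0$ and $Q=\sqrt{q^2+\kappa^2}$.
Debye's formulae \cite{NIST} give, at $r=r_e$,
\[
\psi_l\eta_l\to\frac1{2Q},\qquad \frac{\eta_l'}{\eta_l}\to-Q,\qquad
\frac{T_{lE}}{t_l}\to e^{-2QD},\qquad
\frac{T_{lH}}{t_l}\to(1+2Q^2)e^{-2QD},
\]
while $\psi_l$ and $\psi_l'$ are exponentially small. Each parity occupies
half of the points $p_l$. By (\ref{wasym}) and (\ref{dom}), the sum of the
$S_l$ is a convergent Riemann sum:
\begin{align}
\sum_lS_l&\to\frac{2\beta}\pi\int_0^\infty
\frac{Q^2+\beta^2q^2(1+2Q^2)}{1+\beta^2q^2}\,\frac{e^{-2QD}}Q\,dq\notag\\
&=\frac{2\beta}\pi\int_0^\infty(Q^2+q^2)\frac{e^{-2QD}}Q\,dq
=\frac{2\beta}\pi\kappa^2K_2(2\kappa D)\le\frac1{\pi D^2}.\label{K2}
\end{align}
We used $1+\beta^2q^2=\beta^2(1+Q^2)$, the substitution $q=\kappa\sinh x$,
and $x^2K_2(x)\le2$. For $\beta=1$ the integral expression equals
$1/\pi D^2$. Since $\delta/\tau\to\eps-1$ and $n_k({\rm vac})$ is bounded,
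(\ref{basic}) and (\ref{K2}) prove (\ref{A1}).

If the speed is held fixed, the same argument replaces the right side of
(\ref{A1}) by $n_0(\eps-1)\beta\kappa^2K_2(2\kappa D)/2\pi$.

\section{Peculiarities of spherical bodies}\label{s5}

A spherically symmetric body does not mix multipoles, so (\ref{constraint})
holds for each $j$ separately. In place of (\ref{basic}) we obtain
\begin{equation}\label{sph}
\tau\left(\sqrt{n_k}-\sqrt{n_k({\rm vac})}\right)^2\le
n_0(1+\tau^2)\sum_{l\ge k}S_l\,\frac{\tau T_l}{(\tau+T_l)^2}.
\end{equation}
Again let $\delta\to0$. For constant $k$, each term is at most $S_l$ and at
most $\tau w_l|\Xi_l|^2$, so the sum tends to zero.

Let $k\to\infty$ and fix $p_*>0$. By (\ref{dom}), the terms with
$p_l\le p_*$ contribute at most $Cp_*$. For the other terms
$S_l\le C(1+1/p_*)/k$. At $r=r_b$ we have
$r_b\psi_l'/\psi_l\ge\sqrt{l(l+1)-r_b^2}$, and the recurrence relations give
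\[
\frac{t_{l+1}}{t_l}=\frac{l+1-r_b\psi_l'/\psi_l}{l+1-r_b\eta_l'/\eta_l}
\le1-\frac{\sqrt{l(l+1)-k^2}}{l+1}.
\]
Thus, for $p_l>p_*$ and large $k$, the ratio $T_{l+2}/T_l$ is bounded by a
number less than $1$ that depends only on $p_*$. Since
$\tau T_l/(\tau+T_l)^2\le\min(\tau/T_l,\,T_l/\tau)$, these factors have a sum
bounded independently of $\tau$ and $k$. The terms with $p_l>p_*$ therefore
contribute $O(1/k)$. As $p_*$ is arbitrary, (B) is proved.

The proof shows what limits a ball. Only the multipoles with $T_l$ comparable
to $\tau$ count in (\ref{sph}), whereas a number of multipoles of order $k$
contributes to (\ref{K2}). A ring combines these into a single mode.

\section{The amplification by a ring}\label{s6}

\subsection{A bent waveguide}\label{s61}

Near the orbit we use the coordinates $y=(\rho-r_e,-z)$ and the frame
$e_1=e_\rho$, $e_2=-e_z$, $e_3=e_\phi$, and omit the factor $e^{ik\phi}$.
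The operator $G$ then acts on functions of $y$, and we denote it by $G_k$.
Its counterpart for a straight guide is
\[
G_\infty=\mathcal Cg_\infty\mathcal C-1=(\mathcal C^2-1)^{-1},\qquad
\mathcal C=(\partial_1,\partial_2,i/\beta)\times,\qquad
g_\infty=(\kappa^2-\nabla_y^2)^{-1}.
\]

Consider a straight guide with a compact cross-section
$\Omega\subset\{y_1<-D\}$. Let its permittivity be
$\hat\eps+i\delta\hat\eps_1+O(\delta^2)$. We assume that $\hat\eps-1$ and
$\hat\eps_1$ are real symmetric tensors, bounded and uniformly positive on
$\Omega$, with principal axis $e_3$. A mode synchronous with the electron is
a solution $P\in L^2(\Omega)$ of $P=(\hat\eps-1)E$, $E=G_\infty P$. Put
\[
L=\int_\Omega\bar E\cdot\hat\eps_1E\,d^2y,\qquad
M=\int e^{\kappa y_1}\,\mathcal CP\,d^2y,\qquad
\zeta=\operatorname{artanh}\gamma^{-1}-\gamma^{-1},
\]
where $\mathcal CP$ is understood as a distribution.

\emph{Suppose that the mode is nondegenerate and $M\ne0$. Then the guide,
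dilated by a factor tending to $1$ and bent around the axis, gives at a
suitable harmonic $k\sim\ln(1/\delta)/2\zeta$}
\begin{equation}\label{ring}
\liminf_{\delta\to0}\ \delta n_k\ \ge\
\frac{n_0\beta\,|E_3(0)|^2}{L\cosh^2(\zeta/2)} .
\end{equation}
If the guide is symmetric about the plane of the orbit, only even fields are
excited, and nondegeneracy among even modes suffices.

We shall repeatedly use the following \emph{tuning principle}. Let
$\mathcal A(s)$ be a norm-differentiable family of bounded self-adjoint
operators. Suppose that zero is a simple isolated eigenvalue of
$\mathcal A(1)$, with eigenvector $v$, and that
$\langle v,\mathcal A'(1)v\rangle\ne0$. Let norm-continuous self-adjoint
families $\mathcal A_j(s)$ converge to $\mathcal A(s)$ in norm, uniformly
near $s=1$. Then there are $s_j\to1$ such that zero is a simple isolated
eigenvalue of $\mathcal A_j(s_j)$, with eigenvector tending to $v$. Indeed,
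the eigenvalue of $\mathcal A(s)$ changes sign at $s=1$. The perturbed
eigenvalue is continuous in $s$ and converges uniformly, together with its
spectral projector \cite{Kato}, so it has a zero nearby.

We prove (\ref{ring}) in four steps, assuming $E_3(0)\ne0$, since otherwise
there is nothing to prove.

\medskip
\emph{1. The large ring.} Fix $\beta$ and let $k\to\infty$. On the circular
components of a vector field, $g$ acts through the kernels
\[
g_m(y,y')=\int_{-\pi}^{\pi}\frac{e^{i(R-m\phi)}}{4\pi R}\,\rho'\,d\phi,\qquad
R^2=|y-y'|^2+4\rho\rho'\sin^2\frac\phi2,
\]
with $m=k,\,k\pm1$. Put $x=r_e\phi$ and keep $y,y'$ bounded. We have
$|dR/dx|\le1+o(1)$ and $m/r_e\to1/\beta>1$, so the derivative of the phase
stays away from zero. Integration by parts bounds the contribution of
$|x|>x_0$ by $O(1/x_0)$. On $|x|\le x_0$ dominated convergence applies. Hence
$g_m\to K_0(\kappa|y-y'|)/2\pi$, the kernel of $g_\infty$, in
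Hilbert--Schmidt norm on bounded sets.

The kernel $g_m$ inverts
$-\nabla_y^2-\rho^{-1}\partial_1+m^2/\rho^2-1$, whose coefficients converge
smoothly to those of $\kappa^2-\nabla_y^2$. The interior elliptic estimate
improves the convergence to the local operator norm $L^2\to H^2$. Since
$g_m/\rho'$ is symmetric, it also holds from $H^{-2}$ to $L^2$, and by
interpolation from $H^{-1}$ to $H^1$. Therefore $G_k\to G_\infty$ in the
$L^2$ operator norm on bounded sets. In the same way $E_0$ converges
uniformly near $\Omega$ to the field of the straight line current, so
$\langle P,E_0\rangle\to\overline{E_3(0)}$. Here and below, products are
taken over the cross-section with the weight $\rho/r_e\to1$.

\medskip
\emph{2. The resonance.} Dilate the cross-section by a factor $s$, and
transfer all operators unitarily to $L^2(\Omega)$. Put
$\mathcal A_k(s)=(\hat\eps-1)^{-1}-\Re G_k(s)$. The argument of step 1 shows
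that these families are norm-continuous and converge uniformly to
$\mathcal A_\infty(s)$.

The symbol of $G_\infty$ is $(1-\xi\xi^T)/(|\xi|^2-1)$, where
$\xi=(\xi_1,\xi_2,1/\beta)$. At infinity it approaches minus a projector.
Thus $\mathcal A_\infty(1)$ is a uniformly positive operator plus a compact
one, and its simple zero eigenvalue is isolated.

Let $\mathcal C_\perp=(\partial_1,\partial_2,0)\times$ and $B=\mathcal CE$,
so that $\mathcal CB=\hat\eps E$. Dilation gives
$d\mathcal C/ds=-\mathcal C_\perp$ at $s=1$. Using
$\mathcal C_\perp E=B_3e_3+\mathcal C_\perp(E_3e_3)$ and integrating by
parts, we find
\[
\langle P,\mathcal A_\infty'(1)P\rangle=-2\Re\langle B,\mathcal C_\perp E\rangle
=-2\int\left(|B_3|^2+\hat\eps_{33}|E_3|^2\right)d^2y<0 .
\]
The tuning principle gives $s_k\to1$ and $P_k\to P$ with
$\mathcal A_k(s_k)P_k=0$. On the ring $r=r_e+y_1+O(1/k)$, so for large $k$ it
lies in the sphere $r\le r_b$.

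\medskip
\emph{3. The radiative width.} The plane wave expansion of $\sin R/4\pi R$
gives
\[
\Im g_m=\frac{\rho'}4\int_0^\pi J_m(\rho\sin\theta)J_m(\rho'\sin\theta)\,
e^{i(z-z')\cos\theta}\sin\theta\,d\theta .
\]
Apply Debye's formula and Laplace's method at $\theta=\pi/2$. With
$\cosh\alpha=1/\beta$ and a constant $C_\beta>0$,
\[
\Im g_m=C_\beta k^{-1/2}e^{-2k\zeta}
\left[e^{-2(m-k)\alpha}e^{\kappa(y_1+y_1')}+o(1)\right],
\]
locally uniformly together with derivatives. Since $M\ne0$, the width
$\Gamma_k=\langle P_k,\Im G_kP_k\rangle$ is asymptotic to a positive multiple
of $k^{-1/2}e^{-2k\zeta}$. Moreover, $\|\Im G_k\|=O(\Gamma_k)$ on the
cross-section. As $\Gamma_{k+1}/\Gamma_k\to e^{-2\zeta}$, for every small
$\delta$ we can choose $k$ so that
\begin{equation}\label{match}
|\ln(\Gamma_k/\delta L)|\le\zeta+o(1).
\end{equation}

\medskip
\emph{4. The yield.} The induced polarization $P_{\rm ind}$ solves
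$(\mathcal A_k(s_k)+\mathcal B)P_{\rm ind}=E_0$, where
\[
\mathcal B=-i\delta(\hat\eps-1)^{-1}\hat\eps_1(\hat\eps-1)^{-1}
-i\Im G_k+O(\delta^2).
\]
We have $\|\mathcal B\|=O(\delta)$ and
$\langle P_k,\mathcal BP_k\rangle=-i(\delta L+\Gamma_k)+o(\delta)$. On the
orthogonal complement of $P_k$, the operator $\mathcal A_k(s_k)$ has a
uniformly bounded inverse. Eliminating this complement gives
\[
P_{\rm ind}=\frac{i\,\overline{E_3(0)}+o(1)}{\delta L+\Gamma_k}\,P_k+O(1).
\]
The product in (\ref{nk}) is $2\pi r_e$ times the product over the
cross-section, and $n_k({\rm vac})$ is bounded. Hence
\[
n_k=4n_0\beta\,|E_3(0)|^2\frac{\Gamma_k}{(\delta L+\Gamma_k)^2}\,(1+o(1)).
\]
Together with (\ref{match}), this proves (\ref{ring}).

\subsection{A solid ring}\label{s62}

Let $\Omega$ be a disc of radius $r_f$ centred on the negative $y_1$ axis,
with $\hat\eps=\hat\eps_1=\eps$. We use the standard theory of the round
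dielectric fibre \cite{Snyder}. Its fundamental mode $HE_{11}$ has no cutoff,
and its effective index takes every value between $1$ and $\sqrt\eps$ as
$r_f$ varies. It has two polarizations, one even and one odd, and every other
mode has a smaller index.

For $\beta>\eps^{-1/2}$ choose $r_f$ so that the index is $1/\beta$. This
means that
\[
(\mathcal J+\mathcal K)(\eps\mathcal J+\mathcal K)
=\beta^{-2}(x_1^{-2}+x_2^{-2})^2
\]
on the fundamental branch, where
\[
x_1=r_f\sqrt{\eps-\beta^{-2}},\quad x_2=\kappa r_f,\quad
\mathcal J=\frac{J_1'(x_1)}{x_1J_1(x_1)},\quad
\mathcal K=\frac{K_1'(x_2)}{x_2K_1(x_2)} .
\]
In polar coordinates $(\varrho,\theta)$ about the centre of the disc, the
even mode has $E_3=J_1(x_1\varrho/r_f)\cos\theta$ inside and
$E_3\propto K_1(\kappa\varrho)\cos\theta$ outside. If $M$ vanished,
$B=g_\infty\mathcal CP$ and its derivatives would be
$o(y_1^{-1/2}e^{-\kappa y_1})$ along the positive $y_1$ axis. This
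contradicts the form of $E_3$, so $M\ne0$.

Thus (\ref{ring}) applies. Letting the distance from the disc to the orbit
decrease to $D$, and integrating the known mode field, we obtain it with
\begin{equation}\label{fibre}
\begin{gathered}
E_3(0)=J_1(x_1)\frac{K_1(x_2+\kappa D)}{K_1(x_2)}\ne0,\\
L=\pi\eps r_f^2\left[\frac{\mathcal I_1}2+
\frac{(1-\varsigma)^2\mathcal I_0+(1+\varsigma)^2\mathcal I_2}
{4(\eps\beta^2-1)}\right].
\end{gathered}
\end{equation}
Here $\mathcal I_n=J_n^2-J_{n-1}J_{n+1}$ at $x_1$, and
$\varsigma=(x_1^{-2}+x_2^{-2})/(\mathcal J+\mathcal K)$. This proves (C).

For example, the material, energy and gap of \cite{G06} correspond to
$\eps=3.78$, $\gamma=3.91$ and $D=0.143$. The formulae give
$r_f\approx0.86$, $|E_3(0)|^2\approx0.21$, $L\approx2.8$ and
$\zeta\approx0.0058$. The leading term of the yield is then
\[
n_k\approx3.4\times10^{-3}/\delta .
\]
At $\delta=10^{-4}$ this term is about $34$, against $0.95$ for the ball of
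\cite{G06}. The remainder at this particular $\delta$ has not been estimated.

\section{The optimal ring}\label{s7}

To prove (\ref{A2}) we construct a guide for which $D^2|E_3(0)|^2/L$ is
arbitrarily close to $(\eps-1)/4\pi$. It is a wide tube whose wall consists
of sparse thin plates, each perpendicular to the local electric field. We
work in the scaled variable $Y=y/D$ and begin with a model equation for the
transverse field.

\medskip
\emph{1. An exact solution.} Regard $Y=Y_1+iY_2$ as a complex number. Let
$\mathcal O$ be the circle of radius $b$ centred at $-\ell$, where
$\ell>b+1$. The function
\[
f(Y)=\frac{bY}{\ell Y+\ell^2-b^2}
\]
maps its exterior, including infinity, onto the unit disc. On $\mathcal O$
define the unit vector $\nu=(\Re f,\Im f)$, its rotation $\nu_\perp$ through
a right angle, and
\[
\sigma=2|f'|,\qquad V=\sigma\,(\nu\nu^T+\eps\,\nu_\perp\nu_\perp^T).
\]
For a two-component field $U$ consider
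\begin{equation}\label{sheet}
(\mu^2-\nabla_Y^2)U=s\,VU\,\delta_{\mathcal O},
\end{equation}
where $\delta_{\mathcal O}$ is the arc length measure on $\mathcal O$.

First take $\mu=0$, $s=1$ and bounded $U$. The map $f$ turns (\ref{sheet})
into $|\partial_\theta|U=(\nu\nu^T+\eps\nu_\perp\nu_\perp^T)U$ on the unit
circle. Here $\nu=(\cos\theta,\sin\theta)$, and $|\partial_\theta|$
multiplies $e^{in\theta}$ by $|n|$. Substitute
$U=(u_1\nu+u_2\nu_\perp)e^{in\theta}$. For $n=0$ the equation says that
$u_2=0$. For $n\ge1$ it becomes
\[
(n-1)u_1+iu_2=0,\qquad u_1+i(n-\eps)u_2=0,
\]
and negative $n$ follow by conjugation. Assume for now that
\begin{equation}\label{generic}
(n-1)(n-\eps)\ne1\qquad(n=1,2,\dots).
\end{equation}
Then the solution is unique up to a factor. It equals $\nu$ on $\mathcal O$
and $(\Re f,\Im f)$ outside. In particular,
\begin{equation}\label{values}
\dv U(0)=2f'(0)=\frac{2b}{\ell^2-b^2},\qquad
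\oint\sigma\left(|U\cdot\nu|^2+\eps^2|U\cdot\nu_\perp|^2\right)=4\pi .
\end{equation}

\medskip
\emph{2. Small $\mu>0$.} Let $U_{(n)}$ be the Fourier coefficients of $U$ on
$\mathcal O$, with respect to the polar angle about its centre. For decaying
$U$, equation (\ref{sheet}) corresponds to the quadratic form
\[
\sum_n\frac{2\pi|U_{(n)}|^2}{I_n(\mu b)K_n(\mu b)}-s\oint\bar U\cdot VU
\]
on $H^{1/2}(\mathcal O)$. As $\mu\to0$, $\ 1/(I_nK_n)\sim2|n|$ uniformly in
$n\ne0$, and $1/(I_0K_0)\sim1/\ln(1/\mu)$. The forms therefore converge in
norm to the form of step 1, which is coercive up to a compact term. Since
$V>0$, the tuning principle gives a nondegenerate solution with $s\to1$. For
it, (\ref{values}) holds up to $o(1)$.

The mean value $U_{(0)}$ tends to $(f(\infty),0)=(b/\ell,0)$. Hence, for
small $\mu$,
\begin{equation}\label{out}
s\oint e^{\mu Y_1}VU=\frac{2\pi U_{(0)}}{I_0(\mu b)K_0(\mu b)}+O(\mu)\ne0 .
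\end{equation}
Fix such a $\mu$ and absorb $s$ into $\sigma$.

\medskip
\emph{3. A wall of finite thickness.} Spread $\sigma$ uniformly across a thin
annulus about $\mathcal O$, lying in $Y_1<-1$. Then approximate $\sigma$ and
$\nu$ uniformly by functions that are constant on small cells. The traces of
an $H^1$ function on concentric circles are H\"older continuous in the
radius, with values in $L^2$. So the form
$\int(|\nabla U|^2+\mu^2|U|^2-s\,\bar U\cdot VU)$ changes arbitrarily little
in norm on $H^1(\mathbb R^2)$.

The tuning principle gives a nondegenerate solution of
$(\mu^2-\nabla_Y^2)U=VU$, after $s$ is again absorbed into $\sigma$. Relation
(\ref{out}) persists, and (\ref{values}) holds with an arbitrarily small
error, the integrals now being taken over the annulus.

\medskip
\emph{4. Maxwell's equations.} Let $D\to\infty$ and choose the speed so that
$\kappa=\mu/D$. Fill the annulus with a laminate of the dielectric and
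vacuum, with normal $\nu$ and dielectric volume fraction
\[
\Phi=\frac{s\,\eps\,\sigma}{(\eps-1)D^2}.
\]
The effective permittivity of a laminate is \cite{Milton,Tartar}
\begin{equation}\label{lam}
(1-\Phi+\Phi/\eps_b)^{-1}\ \text{ along }\nu,\qquad
1+\Phi(\eps_b-1)\ \text{ along }\nu_\perp\text{ and }e_3 .
\end{equation}
In the basis $(\nu,\nu_\perp,e_3)$ this gives
\[
D^2(\hat\eps-1)\to s\sigma\operatorname{diag}(1,\eps,\eps),\qquad
D^2\hat\eps_1\to\frac{s\sigma}{\eps-1}\operatorname{diag}(1,\eps^2,\eps^2).
\]
If $h$ is the Fourier variable of $Y$, the symbol of $D^{-2}G_\infty$ is
\[
\frac{1-\xi\xi^T}{|h|^2+\mu^2},\qquad \xi=(h/D,\,1/\beta).
\]
It converges uniformly in $h$ to
$\operatorname{diag}(1,1,0)/(|h|^2+\mu^2)$. Thus
$D^{-2}[(\hat\eps-1)^{-1}-G_\infty]$ converges in norm on the annulus. The
limit is $(sV)^{-1}-(\mu^2-\nabla_Y^2)^{-1}$ on the transverse components and
$(s\eps\sigma)^{-1}$ on the third. At $s=1$ it has a simple isolated zero
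eigenvalue with eigenvector $(VU,0)$.

The tuning principle now gives a nondegenerate Maxwell mode with
$D^2P\to(VU,0)$ and $E\to(U,0)$ in $L^2(d^2Y)$. We have
\[
E_3=\frac i\beta\dv_yg_\infty P_\perp-\kappa^2g_\infty P_3,\qquad
M=\Big(\frac i\beta e_3-\kappa e_1\Big)\times\int e^{\kappa y_1}P\,d^2y .
\]
The origin lies outside the annulus, so the first formula gives
$DE_3(0)\to i\dv U(0)$. The second formula and (\ref{out}) give $M\ne0$ for
large $D$. Finally,
\[
L\to\frac1{\eps-1}\int\sigma\left(|U\cdot\nu|^2+
\eps^2|U\cdot\nu_\perp|^2\right)d^2Y .
\]
Since $\beta\to1$ and $\zeta\to0$, it follows from (\ref{values}) that, for
all large $D$, the right side of (\ref{ring}) is
\begin{equation}\label{final}
\frac{n_0(\eps-1)}{4\pi D^2}\left(\frac{2b}{\ell^2-b^2}\right)^2
\end{equation}
up to an arbitrarily small relative error. The last factor tends to $1$ when
$\ell$ decreases to $b+1$ and then $b\to\infty$.

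\medskip
\emph{5. Plates of finite thickness.} It remains to replace the effective
medium by the material itself. Fix $\delta>0$ and the ring of
Section~\ref{s61}. Fill each cell with coaxial conical layers of dielectric
and vacuum, with normal $\nu$ and fraction $\Phi$, and let their period tend
to zero. These bodies are admissible.

The imaginary part of (\ref{power}) bounds $P$ in $L^2$. Hence $E$ and
$\curl E$ are bounded in $L^2$ near the body, and $\dv(E+P)=0$ there. Under
these conditions the lamination theorem, a consequence of the div--curl lemma
\cite{Tartar}, states that weak limits of $E$ and $E+P$ are related by
(\ref{lam}). The effective problem is absorbing and so has a unique solution.
Thus $P$ converges weakly to it, and every moment $c_j$ converges. By Fatou's
lemma, the lower limit of $n_k$ is at least the yield of the effective ring.

\medskip
\emph{6. Exceptional permittivities.} Condition (\ref{generic}) fails only
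for a discrete set of $\eps$. In that case use two adjacent thin annuli. The
first has normal $\nu$ and density $(1-\omega)\sigma$, and the second has
normal $\nu_\perp$ and density $\omega\sigma/\eps$, with a small $\omega>0$.
Together they give the matrix $V$ with $\eps$ replaced by
$(1-\omega)\eps+\omega/\eps$, which satisfies (\ref{generic}). The solution
of step 1 is unchanged, and $L$ changes by a factor $1+O(\omega)$. The other
steps are the same.

Formula (\ref{final}) and the upper bound (\ref{A1}) now prove (\ref{A2}).

\section{Similar results for rectilinear motion}\label{s8}

The bound of \cite{Yang} on the emission per unit length and frequency is
proportional to
\[
\frac{|\eps_b-1|^2}{\beta^2\Im\eps_b}\,\kappa D\,K_0(\kappa D)K_1(\kappa D).
\]
Multiplied by the length of the orbit and the spacing of the harmonics, it is
of order $n_0\delta^{-1}\ln(\gamma/D)$ for $1\ll D\ll\gamma$. The maximum (A)
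is smaller by a factor of order $D^2\ln(\gamma/D)$, and it does not grow with
the energy. The bound of \cite{Yang} also covers gratings, which our
assumption of axial symmetry excludes.

For an ultrarelativistic point charge in a straight channel, the total
decelerating field is proportional to $|f'|^2$ at the charge, where $f$ maps
the channel onto a disc and the charge to its centre \cite{Baturin}. The same
factor appears in (\ref{final}). Here it determines the largest number of
quanta that escape from an absorbing body in one spectral line.

\section{Conclusions}

\hspace{0.5cm}1) The number of quanta emitted by an electron circling any
admissible body of revolution obeys the inequality (\ref{basic}). When
$\delta\to0$ and then $d/\lambda\to\infty$, its maximum over the shape, the
harmonic and the energy is
\[
N\simeq\frac{e^2}{\hbar c}\,\frac{\eps-1}{8\pi^2\delta}
\left(\frac\lambda d\right)^2 .
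\]
A laminated ring attains it asymptotically. In particular, strong
amplification does not require a gap smaller than the wavelength.

2) A solid ring gives the order $1/\delta$ at every gap and at every speed
above the Cherenkov threshold. As $\delta\to0$, it exceeds all homogeneous,
hollow and multilayer balls with the same gap by an unbounded factor.

3) The gain is in quanta per revolution, the quantity studied in \cite{G06}.
The rings work at harmonics $k\sim\ln(1/\delta)/2\zeta$, so their orbits are
much longer than the orbit with $k=8$ considered there. No gain in the power
of a single electron is claimed.

4) Two questions remain open. For gaps comparable to the wavelength or
smaller, we have found the order of the maximum but not its coefficient.
We also do not know whether a body without axial symmetry can exceed
(\ref{A1}).

\end{document}
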